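\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\GC}{G^{\C}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\phi}{\varphi}

\title{The Kempf--Ness Potential and the Classification of Entire Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a Hamiltonian action of a compact connected Lie group on a K\"ahler
manifold, with compact and regular zero level of the moment map. I prove a
Hitchin--Kobayashi correspondence for symplectic vortices on $\C^n$, in every
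dimension $n$ and without assuming finite energy. Vortices of growth order less
than two correspond bijectively to entire holomorphic maps of order less than
two, modulo complex gauge transformations. The bound two is sharp. The energy of
a vortex grows like the Nevanlinna counting function of its holomorphic map. For
linear torus actions, the vortices of Euclidean energy growth are exactly those
given by polynomial maps.
\end{abstract}
\maketitle
\tableofcontents

\section{Motivation and main results}\label{sec:main}

Let $G$ be a compact connected Lie group, and fix an invariant inner product on
its Lie algebra $\g$. Let $(M,\om,J)$ be a connected K\"ahler manifold on which
the complexification $\GC$ acts holomorphically, such that the action of $G$ is
Hamiltonian. We write $L_x:\g\to T_xM$ for the infinitesimal action and
$\mu:M\to\g$ for the equivariant moment map, so that
$\lan d\mu(x)v,\xi\ran=\om(L_x\xi,v)$. On $\C^n$ we use coordinates
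$z_k=s_k+it_k$, and for a two-form $\alpha$ we put
$\Lambda\alpha:=\sum_k\alpha(\partial_{s_k},\partial_{t_k})$. We normalize
$d^cf:=-df\circ J$, on $M$ as well as on $\C^n$. Then $\Lambda dd^c$ is the
Euclidean Laplacian $\Delta$.

A \emph{vortex} on a domain in $\C^n$ is a smooth pair $w=(u,A)$, consisting of a
map $u$ to $M$ and a $\g$-valued one-form $A$, such that
\begin{equation}\label{eq:vort}
\bar\partial_Au=0,\qquad F_A^{0,2}=0,\qquad \Lambda F_A+\mu\circ u=0 .
\end{equation}
Here $\bar\partial_Au$ is the antilinear part of $d_Au:=du+L_uA$. These equations
come from \cite{CGS,Mu}. Vortices on $\C$ bubble off in the adiabatic limit of
Gaio and Salamon \cite{GS}, and they are the objects counted by the quantum Kirwan
map \cite{Zi2}. F.~Ziltener \cite{Zi1} used a sharp isoperimetric inequality to
determine how a vortex on $\C$ of finite energy decays. Under the same finiteness
assumption, S.~Venugopalan and C.~Woodward \cite{VW} classified the vortices on
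$\C$ for algebraic targets, extending the theorem of Taubes \cite{JT} on the
abelian Higgs model. The purpose of this article is to give such a classification
for infinite energy and in all dimensions.

We denote by $B_R\subseteq\C^n$ the ball of radius $R$ around $0$, and define
\begin{equation}\label{eq:E}
e_w:=\tfrac12|d_Au|^2+|\mu\circ u|^2,\qquad E_w(R):=R^{2-2n}\int_{B_R}e_w .
\end{equation}
For $n=1$ the function $e_w$ is the usual energy density. In general it is at most
a constant times the Yang--Mills--Higgs density
$\frac12(|d_Au|^2+|F_A|^2+|\mu\circ u|^2)$. We say that $w$ has \emph{Euclidean
growth} iff $E_w$ is bounded. For $n=1$ this means finite energy. Throughout we
assume the following version of the hypothesis of \cite{Zi1}.

\medskip\noindent{\bf(H)} The set $\{|\mu|\le\eps\}$ is compact for some
$\eps>0$. The set $Z:=\mu^{-1}(0)$ is nonempty, and its points have finite
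stabilizers in $G$.\medskip

We do not assume that $M$ is compact, convex at infinity or algebraic, nor that
the image of $u$ is bounded.

Every point of the \emph{stable set} $M^s:=\GC\cdot Z$ has a unique
representation $e^{i\xi}x$ with $\xi\in\g$ and $x\in Z$. We define the
\emph{Kempf--Ness potential} $\Psi:M\to[0,\infty]$ by
\begin{equation}\label{eq:Psi}
\Psi(e^{i\xi}x):=\int_0^1\lan\mu(e^{it\xi}x),\xi\ran\,dt,\qquad
\Psi:=\infty\ \text{ on }M\setminus M^s .
\end{equation}
If $\phi:\C^n\to M$ is holomorphic and its image meets $M^s$, then
\begin{equation}\label{eq:T}
T_\phi:=\phi^*\om-dd^c(\Psi\circ\phi)
\end{equation}
is a closed positive current. On $\phi^{-1}(M^s)$ it is the pullback of the
reduced K\"ahler form of $Z/G$. Its remaining part is carried by the points that
$\phi$ maps outside $M^s$. We define the measure $\nu_\phi:=\Lambda T_\phi$ and
the \emph{counting function}
\[N_\phi(R):=R^{2-2n}\nu_\phi(B_R).\]
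We call $\phi$ and $g\phi$ \emph{equivalent} if $g:\C^n\to\GC$ is holomorphic.
The current $T_\phi$ depends only on the equivalence class $[\phi]$. Every vortex
on $\C^n$ is a complex gauge transform of a holomorphic map, and this map is
unique up to equivalence. (See Section~\ref{sec:pot} for these facts.)

\begin{thm}[Classification of entire vortices]\label{thm:main}
Assume {\rm(H)}, and let $n\ge1$. The assignment $w\mapsto[\phi]$ is a bijection
from the set of gauge equivalence classes of vortices $w$ on $\C^n$ satisfying
\[\int_1^\infty E_w(R)\,\frac{dR}{R^3}<\infty\]
onto the set of equivalence classes of holomorphic maps $\phi:\C^n\to M$ that
meet $M^s$ and satisfy
\[\int_1^\infty N_\phi(R)\,\frac{dR}{R^3}<\infty .\]
\end{thm}

In particular the theorem covers growth $O(R^\rho)$ for every $\rho<2$. For
example, if $G$ acts freely on $Z$, then every holomorphic map $\C^n\to Z/G$ of
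order less than two lifts to $M^s$ and hence determines a vortex. No adiabatic
limit is needed for this.

The exponent two is sharp for existence as well as for uniqueness. To see this,
let $n=1$ and let the circle act on $M=\C$ with $\mu=\frac12(1-|x|^2)$. For
$f:=\log|u|^2$ the vortex equations become
$\Delta f=e^f-1+4\pi\sum_{\phi(a)=0}\delta_a$. The even solution of $f''=e^f-1$
with $f(0)=-1$ gives a nontrivial vortex with $\phi\equiv1$ for which $E_w$ grows
quadratically. On the other hand, let $\phi$ vanish simply on a lattice of density
greater than $1/(4\pi)$, and nowhere else. Then $N_\phi$ grows quadratically and
there is no vortex. Indeed, the circular means of $f$ would tend to $\infty$ by
Jensen's formula, whereas $f\le0$ by the Keller--Osserman estimate \cite{Os}.
Uniqueness and existence do persist for sufficiently small quadratic growth, see
Propositions~\ref{prop:uniq} and \ref{prop:exist}.

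The next two results say how the vortex is controlled by its holomorphic map.

\begin{thm}[Energy formula]\label{thm:energy}
Let $w$ be a vortex on $\C^n$ with $E_w(R)=o(R^2)$, let $\phi$ be its holomorphic
map, and let $0\le\rho<2$. Then $\phi$ meets $M^s$, and
\[\limsup_{R\to\infty}R^{-\rho}E_w(R)=\limsup_{R\to\infty}R^{-\rho}N_\phi(R).\]
If this number is finite, then the lower limits agree as well.
\end{thm}

\begin{thm}[Decay]\label{thm:decay}
There are constants $c,C>0$, depending only on $n$ and the target, with the
following property. Let $w$ and $\phi$ be as in Theorem~\ref{thm:energy}, let
$0<\delta<1$, and let $|z|$ be sufficiently large, depending on $w$ and $\delta$.
If $\phi$ maps the ball of radius $\delta|z|$ around $z$ into $M^s$, and the
density of $\nu_\phi$ on this ball is at most $\kappa\le c$, then
\[|\mu(u(z))|\le C\big(\kappa+e^{-c\delta|z|}\big).\]
\end{thm}

For linear actions the classification becomes explicit. We write $|S^{2n-1}|$ for
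the volume of the unit sphere. Suppose first that $G$ is a torus acting on
$\C^\ell$ with weights $Q_1,\dots,Q_\ell\in\g$, that
$\mu(x)=\tau-\frac12\sum_j|x_j|^2Q_j$, and that (H) holds.

\begin{cor}[Torus actions]\label{cor:torus}
Gauge equivalence classes of vortices on $\C^n$ of Euclidean growth correspond
bijectively to polynomial maps $\phi:\C^n\to\C^\ell$ meeting $M^s$, modulo
constant elements of $\GC$. With $I:=\{j\,|\,\phi_j\not\equiv0\}$ we have
\[\lim_{R\to\infty}E_w(R)=|S^{2n-1}|\,
\max\Big\{\sum_{j\in I}m_j\deg\phi_j\ \Big|\ m_j\ge0,\ \sum_{j\in I}m_jQ_j=\tau\Big\}.\]
These are exactly the vortices whose Yang--Mills--Higgs energy on $B_R$ is
$O(R^{2n-2})$.
\end{cor}

Now let $G=U(k)$ act on $M=\C^{k\times\ell}$, $k\le\ell$, by left multiplication,
with $\mu(x)=\frac i2(1-xx^*)$. The quotient is a Grassmannian.

\begin{cor}[Grassmannians]\label{cor:grass}
Let $0\le\rho<2$. Gauge equivalence classes of vortices on $\C^n$ with
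$E_w=O(R^{\rho'})$ for all $\rho'>\rho$ correspond bijectively to equivalence
classes of entire $k\times\ell$ matrices of generic rank $k$ whose $k\times k$
minors have order at most $\rho$, for some representative. The vortex has
Euclidean growth iff the minors can be taken to be polynomials. In that case
$E_w(R)\to\frac d2|S^{2n-1}|$, where $d$ is the largest degree of a minor.
\end{cor}

For $n\ge2$ a new nonabelian phenomenon appears. Let $n=k=\ell=2$ and
\[\phi(z_1,z_2)=\begin{pmatrix}z_1&0\\ e^{z_2}&1\end{pmatrix}.\]
Since $\det\phi=z_1$, the corresponding vortex has Euclidean growth in the sense
of (\ref{eq:E}). The kernel of $\phi(0,z_2)$ is spanned by $(1,-e^{z_2})$ and
depends only on $[\phi]$. Hence $[\phi]$ contains no polynomial map.

The proofs rest on the identity $\Delta(\Psi\circ u)=e_w-\nu_\phi$, a First Main
Theorem for vortices. It takes over the role of the energy action identity of
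\cite{Zi1}. Since $e_w$ is bounded below where $\Psi\circ u$ is large, the
identity reduces the a priori estimate for the nonabelian system (\ref{eq:vort})
to a maximum principle for one scalar function. This estimate holds across the
unstable locus and needs no model solution at infinity.

The closest earlier results are the following. For $n=1$ and finite energy the
correspondence is due to Taubes \cite{JT} for $M=\C$, to G.~Xu \cite{Xu} for the
circle acting on $\C^\ell$, and to Venugopalan and Woodward \cite{VW} for
projective and linear targets. Its description by matrices of polynomials was
proposed in \cite{EINOS}. For the abelian Higgs model in higher dimension with
Euclidean growth see Taubes \cite[Section~4]{Ta} and Badran \cite{Ba}. Over a
closed K\"ahler manifold the correspondence is due to Bradlow \cite{Br} and
Mundet \cite{Mu}. Exhaustion by Dirichlet problems and the subharmonicity of the
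distance between two metrics are taken from Donaldson \cite{Do} and Simpson
\cite{Si}. The relation between $\Psi$ and the reduced form is classical, see for
example \cite{HL}. To my knowledge Theorem~\ref{thm:main} is new for general
targets both when $n\ge2$ and when $n=1$ and the energy is infinite.

Three questions are not answered here: the case of a non-integrable $J$, the
classification at arbitrary quadratic growth, and a criterion for algebraicity
when $G$ is nonabelian and $n\ge2$.

\section{The Kempf--Ness potential}\label{sec:pot}

Below, $C$ denotes constants that depend only on $n$ and the target, unless stated
otherwise. We write $\avg_Xf$ for the mean value of $f$ over $X$.

\subsection{Background}

For $y\in M$ and $\xi\in\g$ we have
\begin{equation}\label{eq:mono}
\frac d{dt}\lan\mu(e^{it\xi}y),\xi\ran=|L_{e^{it\xi}y}\xi|^2\ge0 .
\end{equation}
We will also use the cocycle property of the integral of the moment map
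\cite[Section~3]{Mu}. Namely, for $k\in G$ put
$\Phi_y(ke^{i\xi}):=\int_0^1\lan\mu(e^{it\xi}y),\xi\ran\,dt$. Then
$\Phi_y(g'g)=\Phi_{gy}(g')+\Phi_y(g)$ for all $g,g'\in\GC$.

\begin{lemma}\label{le:Psi}
\begin{enumerate}[(i)]
\item If $g\in\GC$ maps a point of $Z$ into $Z$, then $g\in G$. The set $M^s$ is
open, and $(\xi,x)\mapsto e^{i\xi}x$ is a diffeomorphism $\g\times Z\to M^s$.
\item There are $\eps_0,c_0>0$ such that $K:=\{|\mu|\le\eps_0\}$ is a compact
subset of $M^s$, and for $y\in K$, $x\in Z$, $\xi\in\g$,
\begin{gather}
\lan\mu(e^{i\xi}y)-\mu(y),\xi\ran\ge c_0|\xi|\min\{|\xi|,1\},\label{eq:mass}\\
\Psi(y)\le C|\mu(y)|^2,\qquad |\xi|\le C\big(1+\Psi(e^{i\xi}x)\big).\label{eq:lin}
\end{gather}
\item For $y\in M^s$ and $\xi\in\g$ we have
$\Psi(e^{i\xi}y)-\Psi(y)=\Phi_y(e^{i\xi})$ and
\begin{equation}\label{eq:dist}
|\xi|\le C\big(1+\Psi(y)+\Psi(e^{i\xi}y)\big).
\end{equation}
\item If $\om=dd^c\lambda$ on an open set, then $\lambda-\Psi$ is
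plurisubharmonic there.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x$ and $ke^{i\xi}x$ lie in $Z$, then (\ref{eq:mono}) gives $L_x\xi=0$, so
$\xi=0$. Together with the Cartan decomposition this shows that the map
$\g\times Z\cong\GC\times_GZ\to M$ is injective. It is $\GC$-equivariant, and it
is a local diffeomorphism along $Z$ because $T_xM=T_xZ\oplus JL_x\g$. This
proves (i).

(ii) By (H) and (i) the set $K$ is a compact subset of $M^s$ if $\eps_0$ is small.
By (i), stabilizers in $\GC$ of points of $M^s$ are finite, so $L$ is injective on
$M^s$. Now (\ref{eq:mass}) follows from (\ref{eq:mono}) and the compactness of
$\{e^{i\eta}y\,|\,y\in K,\ |\eta|\le1\}$. Applying (\ref{eq:mass}) at $x\in Z$ and
integrating gives the second inequality in (\ref{eq:lin}). If $y=e^{i\xi}x\in K$,
then $\xi$ is bounded, so (\ref{eq:mass}) gives $|\xi|\le C|\mu(y)|$. By
(\ref{eq:mono}), $\Psi(y)\le|\xi||\mu(y)|$. The first inequality in
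(\ref{eq:lin}) follows.

(iii) We have $\Psi(gx)=\Phi_x(g)$ for $x\in Z$, so the first statement is the
cocycle property. Write $y=e^{i\zeta}x$ and $e^{i\xi}y=e^{i\zeta'}x'$ with
$x,x'\in Z$. By (i), $e^{i\xi}\in e^{i\zeta'}Ge^{-i\zeta}$. The triangle
inequality in the symmetric space $G\backslash\GC$ gives
$|\xi|\le|\zeta|+|\zeta'|$. Now use (\ref{eq:lin}).

(iv) On $M^s$ consider the closed $G$-invariant $(1,1)$-form
$\Theta:=\om-dd^c\Psi$. By (iii), $d^c\Psi(L\eta)=-\lan\mu,\eta\ran$. Hence
Cartan's formula shows that $\Theta(L\eta,\cdot)=0$. It follows that $\Theta$ also
annihilates $JL\g$ and is $\GC$-invariant. At $x\in Z$ the differential of $\Psi$
vanishes, and its Hessian vanishes on $T_xZ$. So $\Theta=\om$ on
$T_xZ\cap JT_xZ$, which is a complement of $L_x\g\oplus JL_x\g$. Thus $\Theta$ is
the pullback of the reduced form, and $\Theta\ge0$. By (\ref{eq:lin}) the sublevel
sets of $\Psi$ are compact, so $\Psi:M\to[0,\infty]$ is continuous. The sub-mean
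value inequality is trivial at points where $\lambda-\Psi=-\infty$. This
proves (iv).
\end{proof}

Let $\phi$ be a holomorphic map from a connected domain to $M$ that meets $M^s$.
By Lemma~\ref{le:Psi}(iv), $\Psi\circ\phi$ is locally integrable and the current
(\ref{eq:T}) is closed and positive. In particular $\phi(z)\in M^s$ for almost
every $z$.

We embed $G$ in a unitary group. A smooth map $g$ to $\GC$ acts on pairs by
$g\cdot(u,A):=(gu,A')$, where $A'$ is the $\g$-valued one-form with
$(A')^{0,1}=gA^{0,1}g^{-1}-\bar\partial g\,g^{-1}$. This action preserves the
first two equations in (\ref{eq:vort}). We identify a holomorphic map $\phi$ with
the pair $(\phi,0)$. If $F_A^{0,2}=0$, then $A$ defines a holomorphic
$\GC$-bundle. Over $\C^n$ this bundle is holomorphically trivial, by Grauert's
theorem \cite{Gr}. Hence every vortex on $\C^n$ has the form $g\cdot\phi$, and
$\phi$ is unique up to equivalence.

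\subsection{Key Lemma}

To a pair $w=(u,A)$ we associate the gauge invariant two-form
\[\om_w:=u^*\om-d\lan\mu\circ u,A\ran .\]
Its value on $(v,v')$ is $\om(d_Au\,v,d_Au\,v')-\lan\mu\circ u,F_A(v,v')\ran$,
see \cite[Proposition~3.1]{CGS}. Thus $\Lambda\om_w=e_w$ if $w$ is a vortex.

\begin{lemma}[Key Lemma]\label{le:key}
The following statements hold in the sense of distributions.
\begin{enumerate}[(i)]
\item If $\phi$ is holomorphic and meets $M^s$, and $w=(u,A)=g\cdot\phi$, then
$dd^c(\Psi\circ u)=\om_w-T_\phi$. In particular, if $w$ is a vortex, then
\begin{equation}\label{eq:FMT}
\Delta(\Psi\circ u)=e_w-\nu_\phi .
\end{equation}
\item If $\xi$ is a smooth map to $\g$ and $(u',A')=e^{i\xi}\cdot(u,A)$, then
\[\Delta|\xi|\ge\lan\Lambda F_A-\Lambda F_{A'},\hat\xi\ran,\]
where $\hat\xi:=\xi/|\xi|$ if $\xi\ne0$, and $\hat\xi:=0$ otherwise.
\end{enumerate}
\end{lemma}

Taking $g$ holomorphic in (i), we see that $T_\phi$ depends only on $[\phi]$.

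\begin{proof}
Along a path $w_t=(u_t,A_t)=e^{it\xi}\cdot w_0$ we have
\[\dot u_t=JL_{u_t}\xi,\qquad \dot A_t=-d^c_{A_t}\xi,\qquad
\Lambda\dot F_{A_t}=d_{A_t}^*d_{A_t}\xi,\]
where $d_A^c\xi:=-d_A\xi\circ J$.

{\bf We prove (i).} By gauge invariance we may assume that $g=e^{i\xi}$. Let
$w_0:=\phi$. Using $\bar\partial_{A_t}u_t=0$ we obtain
\begin{align*}
\dot\om_{w_t}&=d\big(\om(\dot u_t,d_{A_t}u_t)-\lan\mu\circ u_t,\dot A_t\ran\big)\\
&=d\big(\lan d^c_{A_t}(\mu\circ u_t),\xi\ran+\lan\mu\circ u_t,d^c_{A_t}\xi\ran\big)
=dd^c\lan\mu\circ u_t,\xi\ran .
\end{align*}
Hence $\om_w-\phi^*\om=dd^c\,\Phi_\phi(e^{i\xi})$. By Lemma~\ref{le:Psi}(iii) the
smooth function $\Phi_\phi(e^{i\xi})$ equals $\Psi\circ u-\Psi\circ\phi$ almost
everywhere. This proves (i).

{\bf We prove (ii).} Let $w_0:=(u,A)$. Since
$\lan d_{A_t}^*d_{A_t}\xi,\xi\ran=|d_{A_t}\xi|^2-\frac12\Delta|\xi|^2$, we have
\[\tfrac12\Delta|\xi|^2=\int_0^1|d_{A_t}\xi|^2dt
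+\lan\Lambda F_A-\Lambda F_{A'},\xi\ran .\]
The function $\sigma_\eps:=(|\xi|^2+\eps^2)^{1/2}$ satisfies
$|d\sigma_\eps|\le|d_{A_t}\xi|$. Therefore
$\Delta\sigma_\eps\ge\lan\Lambda F_A-\Lambda F_{A'},\xi\ran/\sigma_\eps$. Letting
$\eps\to0$ proves (ii).
\end{proof}

\subsection{Proof of the energy formula}

For a vortex $w=(u,A)$ we define the \emph{proximity function}
$m_w(R):=\avg_{B_R}\Psi\circ u$.

\begin{lemma}\label{le:prox}
There is $\theta_0>0$ such that the following holds. If $w$ is a vortex on $\C^n$
and $\beta:=E_w(4R)/R^2\le\theta_0$, then $u$ meets $M^s$, and
\[m_w(2R)\le C\beta^{\frac1{2n+1}}\big(1+E_w(4R)\big).\]
\end{lemma}

\begin{proof}
The set $X:=\{z\in B_2\,|\,u(Rz)\notin K\}$ has volume at most $C\beta$, since
$e_w\ge|\mu\circ u|^2$. For small $\theta_0$ this is at most half the volume of
$B_2$. In particular $u$ meets $M^s$.

Let $f(z):=\Psi(u(Rz))$, and let $P\ge0$ be the Green potential on $B_4$ of the
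function $R^2e_w(Rz)$. For $p:=1+\frac1{2n}$ we have
$\|P\|_{L^p(B_4)}\le CE_w(4R)$. By (\ref{eq:FMT}), $f+P$ is a nonnegative
superharmonic function. On $B_2\setminus X$ we have $f\le\max_K\Psi$. The weak
Harnack inequality \cite[Theorem~8.18]{GT} now gives
\[\|f\|_{L^p(B_2)}\le C\inf_{B_2}(f+P)\le C\big(1+E_w(4R)\big).\]
By H\"older's inequality, $\int_Xf\le C\beta^{1/(2n+1)}(1+E_w(4R))$. By
(\ref{eq:lin}), $\int_{B_2\setminus X}f\le C\beta$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
By Lemma~\ref{le:prox}, $\phi$ meets $M^s$ and
\begin{equation}\label{eq:m}
m_w(2R)=o(1)\cdot\big(1+E_w(4R)\big).
\end{equation}
Let $0<\delta\le1$. We test (\ref{eq:FMT}) against $\chi(z/R)$, where
$0\le\chi\le1$ equals $1$ on $B_1$ and is supported in $B_{1+\delta}$. This gives
\begin{equation}\label{eq:test}
\begin{split}
E_w(R)&\le(1+\delta)^{2n-2}N_\phi((1+\delta)R)+C_\delta\,m_w(2R),\\
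N_\phi(R)&\le(1+\delta)^{2n-2}E_w((1+\delta)R)+C_\delta\,m_w(2R).
\end{split}
\end{equation}
Taking $\delta=1$ and using (\ref{eq:m}), we find for all large $R$ that
\begin{equation}\label{eq:NE}
N_\phi(R)\le C\big(1+E_w(4R)\big)
\end{equation}
and $E_w(R)\le CN_\phi(2R)+1+\frac1{32}E_w(4R)$. We iterate the last inequality.
Since $32^{-j}E_w(4^jR)\to0$ as $j\to\infty$, it follows that
\begin{equation}\label{eq:EN}
E_w(R)\le2+C\sum_{j\ge0}32^{-j}N_\phi(2\cdot4^jR).
\end{equation}
By (\ref{eq:NE}) and (\ref{eq:EN}), $E_w=O(R^\rho)$ iff $N_\phi=O(R^\rho)$. In this
case $m_w(2R)=o(R^\rho)$, by (\ref{eq:m}). The equality of the upper and of the
lower limits follows from (\ref{eq:test}), letting first $R\to\infty$ and then
$\delta\to0$.
\end{proof}

\section{Entire vortices}

\subsection{Uniqueness}

\begin{lemma}[Comparison]\label{le:comp}
There is $\theta_1>0$ with the following property. Let
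$\theta_1^{-1/2}\le R_0\le R$, and let $w$ and $e^{i\xi}\cdot w$ be vortices on
$B_R$. Assume that
\[\sup_{B_R}|\xi|\le\theta_1R^2,\qquad
E_w(r)\le\theta_1r^2\quad\forall r\in[R_0,R].\]
Then $\sup_{B_{R_0}}|\xi|\le CR_0^{5/2}R^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\sigma:=|\xi|$ and $S(r):=\sup_{B_r}\sigma$. By Lemma~\ref{le:key}(ii),
$\Delta\sigma\ge\lan\mu(e^{i\xi}u)-\mu(u),\hat\xi\ran$. By (\ref{eq:mono}) and
(\ref{eq:mass}) it follows that $\sigma$ is subharmonic, and that
$\Delta\sigma\ge c_0\min\{\sigma,1\}$ on $Y:=u^{-1}(K)$.

\begin{claim}\label{cl:step}
If $\theta_1$ is small, $r\in[R_0,R]$ and $S(r)\le\theta_1r^2$, then
$S(r/4)\le S(r)/32$.
\end{claim}

\noindent{\bf Proof of Claim~\ref{cl:step}.} The mass of $\Delta\sigma$ on
$B_{r/2}$ is at most $Cr^{2n-2}S(r)$. On $B_r$ we have
$\sigma\le\max\{S(r),1\}\min\{\sigma,1\}\le\theta_1r^2\min\{\sigma,1\}$. Hence
\[\int_{B_{r/2}\cap Y}\sigma\le C\theta_1r^{2n}S(r).\]
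The set $B_r\setminus Y$ has volume at most $\eps_0^{-2}\theta_1r^{2n}$, so the
same bound holds for the integral of $\sigma$ over this set. The mean value
inequality gives $S(r/4)\le C\theta_1S(r)$. This proves Claim~\ref{cl:step}.

The conclusion of the claim implies that $S(r/4)\le\theta_1(r/4)^2$. So we may
iterate it, starting at $r=R$, until we reach a radius $r_*\in[R_0,4R_0)$. Since
$32=4^{5/2}$, we obtain $S(r_*)\le\theta_1R^2(r_*/R)^{5/2}$. This proves the
lemma.
\end{proof}

\begin{prop}[Uniqueness]\label{prop:uniq}
There is $\theta_2>0$ such that two vortices on $\C^n$ with equivalent holomorphic
maps are gauge equivalent, provided that both satisfy
$\limsup_{R\to\infty}E(R)/R^2<\theta_2$.
\end{prop}

\begin{proof}
After a gauge transformation the vortices are $w$ and $w'=e^{i\xi}\cdot w$. The
function $|\xi|$ is subharmonic. By (\ref{eq:dist}) and Lemma~\ref{le:prox}, for
large $R$,
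\[\sup_{B_R}|\xi|\le C\big(1+m_w(2R)+m_{w'}(2R)\big)\le C(1+\theta_2R^2).\]
If $\theta_2$ is small, then Lemma~\ref{le:comp} applies for all large
$R_0\le R$. Letting $R\to\infty$ we find that $\xi=0$.
\end{proof}

\subsection{Existence and proof of the classification}

\begin{prop}[Existence]\label{prop:exist}
There is $\theta_3>0$ such that the following holds. Let $\phi:\C^n\to M$ be
holomorphic and meet $M^s$. Suppose that $\nu_\phi=\Delta U$ for a subharmonic
function $U$ with
\[\eta_*:=\limsup_{z\to\infty}U(z)/|z|^2<\theta_3 .\]
Then there is a vortex $w=g\cdot\phi$ on $\C^n$ with
$\limsup_{R\to\infty}E_w(R)/R^2\le C\eta_*$.
\end{prop}

\begin{proof}
We have $\Delta(\Psi\circ\phi+U)=\Lambda\phi^*\om$. Hence there is a smooth
function $v_0$ such that $\Psi\circ\phi=v_0-U$ almost everywhere. This equality
holds everywhere, because locally both sides are superharmonic up to a smooth
summand. In particular $\Psi\circ\phi$ is integrable on spheres.

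Let $R\ge2$. We first choose boundary values on $\partial B_R$. On the open set
$\Omega:=\phi^{-1}(M^s)$ we write $\phi=e^{i\zeta}x$ with $x\in Z$. Let
$\chi:\partial B_R\to[0,1]$ be smooth with compact support in $\Omega$, and put
$\xi_0:=-\chi\zeta$. By (\ref{eq:mono}) we have
$\Psi(e^{i\xi_0}\phi)\le\Psi(\phi)$, and the left side vanishes where $\chi=1$.
So we can choose $\chi$ such that
\begin{equation}\label{eq:bdry}
\avg_{\partial B_R}\Psi(e^{i\xi_0}\phi)\le1 .
\end{equation}
By Proposition~\ref{prop:dir} in the appendix there is a vortex
$w_R=(u_R,A_R)=e^{i\xi_R}\cdot\phi$ on $\bar B_R$ with $\xi_R=\xi_0$ on the
boundary.

\begin{claim}\label{cl:apriori}
Let $\eta_*<\eta<\eps_0^2/(4n)$. There is a constant $C_\eta$, depending also on
$U$ but not on $R$, such that
\begin{align*}
m_{w_R}(r)&\le\eta r^2+C_\eta&&\text{for }1\le r\le R,\\
E_{w_R}(r)&\le C(\eta r^2+C_\eta)&&\text{for }1\le r\le R/2 .
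\end{align*}
\end{claim}

\noindent{\bf Proof of Claim~\ref{cl:apriori}.} The function
$v:=v_0+\Phi_\phi(e^{i\xi_R})$ is smooth on $\bar B_R$. By
Lemma~\ref{le:Psi}(iii) and (\ref{eq:FMT}),
\[\Psi\circ u_R=v-U,\qquad \Delta v=e_{w_R}.\]
Let $a:=\max_K\Psi+\sup_{\C^n}(U-\eta|z|^2)<\infty$. Let $H$ be the harmonic
function on $B_R$ with the continuous boundary values $\max\{v-\eta|z|^2-a,0\}$.
These are at most $\Psi\circ u_R$. Hence $H\ge0$, and $H(0)\le1$ by
(\ref{eq:bdry}). We put $q:=\eta|z|^2+a+H$, so that $v\le q$ on the boundary.

Suppose that $v-q$ has a positive maximum at an interior point. At this point
\[\Psi\circ u_R=v-U>q-U\ge\max_K\Psi .\]
So $u_R\notin K$ there, and
$\Delta v\ge|\mu\circ u_R|^2>\eps_0^2>4n\eta=\Delta q$. This is impossible at a
maximum. Therefore $U\le v\le q$ on $B_R$.

Since $U$ is subharmonic, for $1\le r\le R$ we have
\[\avg_{B_r}(q-U)\le\eta r^2+C_\eta,\qquad
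C_\eta:=\big|a+1-\avg_{B_1}U\big| .\]
Since $\Psi\circ u_R\le q-U$, this proves the first estimate. For the second one
we test the equation $e_{w_R}=4n\eta-\Delta(q-v)$ against a cutoff function that
equals $1$ on $B_r$ and is supported in $B_{2r}$, and use $0\le q-v\le q-U$. This
proves Claim~\ref{cl:apriori}.

\begin{claim}\label{cl:conv}
If $\theta_3$ is small, then the maps $h_R:=e^{2i\xi_R}$ converge uniformly on
compact sets as $R\to\infty$.
\end{claim}

\noindent{\bf Proof of Claim~\ref{cl:conv}.} Fix $\eta\in(\eta_*,\theta_3)$, and
let $R'\ge R$. On $B_R$ we write $e^{i\xi_{R'}}=ke^{i\xi}e^{i\xi_R}$, where $k$
takes values in $G$. Then $e^{i\xi}\cdot w_R$ is a vortex, and $|\xi|$ is the
distance between $h_R$ and $h_{R'}$ in the complete symmetric space
$\exp(i\g)\cong G\backslash\GC$. The mean value inequality, (\ref{eq:dist}) and
Claim~\ref{cl:apriori} give
\[\sup_{B_{R/2}}|\xi|\le C(1+\eta R^2+C_\eta).\]
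Let $\theta_3$ be small. Using Claim~\ref{cl:apriori} again, we see that
Lemma~\ref{le:comp} applies on $B_{R/2}$ for every sufficiently large
$R_0\le R/2$. So $\sup_{B_{R_0}}|\xi|\le CR_0^{5/2}R^{-1/2}$, uniformly in $R'$.
This proves Claim~\ref{cl:conv}.

The maps $h_R$ solve equation (\ref{eq:h}) of the appendix with $t=1$. By
Claim~\ref{cl:conv} and Lemma~\ref{le:reg} they are bounded in $W^{2,p}_{\rm loc}$
for $p>2n$. Hence they converge in $C^1_{\rm loc}$ to a solution $h$, which is
smooth by elliptic regularity. The pair $w:=h^{1/2}\cdot\phi$ is a vortex. The
energy bound of Claim~\ref{cl:apriori} passes to the limit, for every $\eta$
allowed there. This proves Proposition~\ref{prop:exist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w$ be a vortex with $\int_1^\infty E_wR^{-3}dR<\infty$. Since
$R^{2n-2}E_w(R)$ is nondecreasing, $E_w(R)=o(R^2)$. By Theorem~\ref{thm:energy}
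and (\ref{eq:NE}), its holomorphic map $\phi$ meets $M^s$ and satisfies
$\int_1^\infty N_\phi R^{-3}dR<\infty$. So the assignment is well-defined. By
Proposition~\ref{prop:uniq} it is injective.

To prove surjectivity, let $\phi$ be as in the theorem. The growth condition says
that $\int_{|y|\ge1}|y|^{-2n}d\nu_\phi(y)<\infty$. We use the canonical potential
of genus one. Let $\Gamma$ be the fundamental solution of $\Delta$, and define
\begin{gather*}
\Gamma_1(z,y):=\Gamma(z-y)-\Gamma(y)+d\Gamma(y)z,\\
U(z):=\int_{|y|<1}\Gamma(z-y)\,d\nu_\phi(y)+\int_{|y|\ge1}\Gamma_1(z,y)\,d\nu_\phi(y).
\end{gather*}
For $|y|\ge2|z|$ Taylor's formula gives $|\Gamma_1|\le C|z|^2|y|^{-2n}$. Hence $U$
is subharmonic and $\Delta U=\nu_\phi$. For $|y|\le2|z|$ we have the upper bound
$\Gamma_1\le C|z||y|^{1-2n}$. It follows that
\[\frac{U(z)}{|z|^2}\le o(1)+C\int_{|y|\ge1}\frac{d\nu_\phi(y)}{|y|^{2n-1}(|z|+|y|)} .\]
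By dominated convergence the right side tends to $0$ as $z\to\infty$. Thus
Proposition~\ref{prop:exist} applies with $\eta_*=0$, and yields a vortex
$w=g\cdot\phi$ with $E_w=o(R^2)$. Inequality (\ref{eq:EN}) holds for $w$. We
integrate it against $R^{-3}dR$. Since $\sum_j32^{-j}16^j<\infty$, we obtain
$\int_1^\infty E_wR^{-3}dR<\infty$. This completes the proof of
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of decay}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $r:=\delta|z|$. On $B_r(z)$ we write $u=e^{i\zeta}x$ with $x\in Z$, and put
$w_0=(x,A_0):=e^{-i\zeta}\cdot w$. The form $d_{A_0}x$ is complex linear and takes
values in $TZ$. Hence it takes values in $TZ\cap JTZ$, which is the horizontal
distribution of a connection on $Z\to Z/G$. Thus $A_0$ is pulled back from this
connection, and $|F_{A_0}|\le C|d_{A_0}x|^2$. Since $\Psi\circ x=0$,
Lemma~\ref{le:key}(i) shows that $\frac12|d_{A_0}x|^2$ is the density of
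$\nu_\phi$. By Lemma~\ref{le:key}(ii) and (\ref{eq:mass}), the function
$\sigma:=|\zeta|$ therefore satisfies
\begin{equation}\label{eq:sigma}
\Delta\sigma\ge c_0\min\{\sigma,1\}-C_1\kappa
\end{equation}
for some constant $C_1$. By (\ref{eq:lin}) and (\ref{eq:m}),
$\avg_{B_r(z)}\sigma=o(r^2)$ as $z\to\infty$. The mean value inequality gives
$\sigma\le(C\kappa+o(1))r^2$ on $B_{r/2}(z)$.

We choose $c$ so small that $C_1\kappa<c_0/2$ and that, for large $|z|$, the last
bound is at most $br^2/16$, where $b:=c_0/(8n)$. For $z'\in B_{r/4}(z)$ we compare
$\sigma$ with $1+b|y-z'|^2$ on $B_{r/4}(z')$. By (\ref{eq:sigma}) the difference
has no positive interior maximum. Hence $\sigma\le1$ on $B_{r/4}(z)$, and so
$\Delta\sigma\ge c_0\sigma-C_1\kappa$ there. Let $\gamma:=\sqrt{c_0}$, and let
$y_1,\dots,y_{2n}$ be real coordinates centered at $z$. The maximum principle on
$B_{r/4}(z)$ gives
\[\sigma(y)\le\frac{C_1\kappa}{c_0}
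+2e^{-\gamma r/(4\sqrt{2n})}\sum_{j=1}^{2n}\cosh(\gamma y_j).\]
Since $|\mu\circ u|\le C\sigma$ where $\sigma\le1$, the theorem follows.
\end{proof}

\subsection{Linear targets}

We use a theorem of Lelong \cite{Le}. Let $T$ be a closed positive $(1,1)$-current
on $\C^n$ with $\Lambda T(B_R)=O(R^{2n-2+\rho})$. Then $T=dd^cU$ for a
plurisubharmonic function $U$ that satisfies $U\le O(|z|^{\rho'})$ for every
$\rho'>\rho$, and $U\le O(\log|z|)$ if $\rho=0$. We also use Jensen's formula. It
says that for every plurisubharmonic function $U$,
\begin{equation}\label{eq:jensen}
R^{2-2n}\Delta U(B_R)=|S^{2n-1}|\,\frac d{d\log R}\avg_{\partial B_R}U ,
\end{equation}
and the left side is nondecreasing in $R$. On a vector space
$\om=dd^c(|x|^2/4)$. Hence $T_\phi=dd^c(\lambda\circ\phi)$, where
$\lambda:=\frac14|x|^2-\Psi$.

\begin{proof}[Proof of Corollary~\ref{cor:grass}]
The stable set consists of the matrices of rank $k$, and (\ref{eq:Psi}) gives
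\[\Psi(x)=\tfrac14\big(\tr xx^*-k-\log\det xx^*\big).\]
By the Cauchy--Binet formula, $T_\phi=\frac12dd^c\log|p|$, where $p$ is the vector
of $k\times k$ minors of $\phi$. Within the class $[\phi]$ we can multiply $p$ by
an arbitrary nowhere vanishing entire function. So the statement follows from
Theorems~\ref{thm:main} and \ref{thm:energy}, Lelong's theorem and
(\ref{eq:jensen}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
Let $\Pi$ be the compact polytope $\{m\in[0,\infty)^\ell\,|\,\sum m_jQ_j=\tau\}$.
If $x=e^{i\xi}y$ with $y\in Z$, then $|x_j|=e^{-\lan Q_j,\xi\ran}|y_j|$ and
$\lambda(x)=\frac14|y|^2-\lan\tau,\xi\ran$. The function
$\max_{m\in\Pi}\sum m_j\log|y_j|$ is bounded on $Z$. (For the lower bound take
$m_j=|y_j|^2/2$.) Hence
\begin{equation}\label{eq:lambda}
\lambda(x)=\max_{m\in\Pi}\sum_jm_j\log|x_j|+O(1).
\end{equation}
Let $\phi$ meet $M^s$, and let $\Pi_I$ be the face of $\Pi$ on which $m_j=0$ for
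$j\notin I$. The $\GC$-orbit of a generic value of $\phi$ contains a point of $Z$
whose nonzero coordinates are those in $I$. Therefore the weights $Q_j$, $j\in I$,
span $\g$, and $\Pi_I$ contains a point with $m_j>0$ for all $j\in I$.

If $\phi$ is polynomial, then (\ref{eq:jensen}) and (\ref{eq:lambda}) show that
$N_\phi$ converges to the number stated in the corollary. If $\phi$ and $g\phi$
are both polynomial, then the characters of $g$ with weights $Q_j$, $j\in I$, are
rational, entire and nowhere zero. So they are constant, and $g$ is constant.

Conversely, assume that $N_\phi$ is bounded. By Lelong's theorem and
(\ref{eq:lambda}) there is an entire function $b$ such that
\[\sum_{j\in I}m_j\log|\phi_j|-\operatorname{Re}b\le O(\log|z|),\qquad
\forall m\in\Pi_I .\]
We first take $m$ with all $m_j>0$. By (\ref{eq:jensen}) the divisor of each
$\phi_j$, $j\in I$, has bounded counting function. Lelong's theorem gives
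$\phi_j=e^{a_j}p_j$ with $a_j$ entire and $p_j$ polynomial. Now let $m\in\Pi_I$ be
arbitrary. The positive part of the harmonic function
$\operatorname{Re}(\sum m_ja_j-b)$ has spherical means $O(\log R)$, so this
function is constant. Differences of points of $\Pi_I$ span the kernel of the map
$\R^I\to\g$, $m\mapsto\sum m_jQ_j$. Hence $a_j-a_j(0)=\lan Q_j,\zeta\ran$ for all
$j\in I$, for some holomorphic map $\zeta:\C^n\to\g\otimes\C$. Thus $\phi$ is
equivalent to a polynomial map. The bijection and the formula for $\lim E_w$ now
follow from Theorems~\ref{thm:main} and \ref{thm:energy}.

It remains to bound the curvature of the vortex $w=e^{i\xi}\cdot\phi$ when $\phi$
is polynomial. Write $u=e^{i\zeta}y$ with $y\in Z$. Since $Z$ is compact, there is
$c>0$ such that at each point of $Z$ the weights $Q_j$ with $|y_j|\ge c$ span
$\g$. As $y=e^{i(\xi-\zeta)}\phi$, it follows that
$|\xi-\zeta|\le C(1+\sum_{j\in I}|\log|\phi_j||)$. By (\ref{eq:lin}) and
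(\ref{eq:m}) we get $\avg_{B_R}|\xi|=O(\log R)$. We have $F_A=-dd^c\xi$ and
$\Delta\xi=\mu\circ u$. So the interior estimate for $\Delta$ gives
\[\int_{B_R}|F_A|^2\le C\int_{B_{2R}}|\mu\circ u|^2
+CR^{2n-4}\big(\avg_{B_{2R}}|\xi|\big)^2=O(R^{2n-2}).\]
This completes the proof of Corollary~\ref{cor:torus}.
\end{proof}

\appendix
\section{The Dirichlet problem}

The following result adapts Donaldson's theorem \cite{Do} to the vortex equations.
Let $B\subseteq\C^n$ be a closed ball, and let $\phi$ be a holomorphic map from a
neighborhood of $B$ to $M$.

\begin{prop}\label{prop:dir}
For every $\xi_0\in C^\infty(\partial B,\g)$ there is $\xi\in C^\infty(B,\g)$ with
boundary values $\xi_0$ such that $e^{i\xi}\cdot\phi$ is a vortex.
\end{prop}

Let $(u,A)=g\cdot\phi$ with $g=e^{i\xi}$, and put $h:=g^2$. Then
$F_A=g\,\bar\partial(h^{-1}\partial h)\,g^{-1}$. Hence the equation
$\Lambda F_A+t\,\mu\circ u=0$ takes the form
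\begin{equation}\label{eq:h}
\Delta h=4\sum_k(\partial_{\bar z_k}h)\,h^{-1}(\partial_{z_k}h)
+2it\,h^{1/2}\mu(h^{1/2}\phi)\,h^{1/2}.
\end{equation}

\begin{lemma}\label{le:reg}
Let $p>2n$, and let $h_j$ be a uniformly convergent sequence of smooth
matrix-valued maps on $B$ such that $|\Delta h_j|\le C_0(1+|\nabla h_j|^2)$. Then
the sequence is bounded in $W^{2,p}$ on every smaller concentric ball. If its
boundary values are bounded in $C^2$, then it is bounded in $W^{2,p}(B)$.
\end{lemma}

\begin{proof}
Here constants may depend on $B$, $p$, $C_0$ and the cutoff function below. Given
$\eps>0$, choose $j_0$ such that $f:=h_j-h_{j_0}$ satisfies $|f|\le\eps$ for all
$j\ge j_0$. Then $|\Delta f|\le2C_0|\nabla f|^2+C'$, where $C'$ denotes constants
that may also depend on $j_0$. If the boundary values are bounded in $C^2$, then
the $L^p$ estimate and the Gagliardo--Nirenberg inequality give
\[\|f\|_{W^{2,p}}\le C\|\nabla f\|_{L^{2p}}^2+C'\le C\eps\|f\|_{W^{2,p}}+C'.\]
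For small $\eps$ this proves the second statement.

For the first one let $\chi$ be a cutoff function supported in the interior of
$B$. Integration by parts and the $L^p$ estimate for $\chi^2f$ give
\begin{align*}
\|\chi\nabla f\|_{L^{2p}}^2&\le
C\eps\big(\|\chi^2\nabla^2f\|_{L^p}+\|\chi\nabla f\|_{L^{2p}}\big),\\
\|\chi^2\nabla^2f\|_{L^p}&\le C\|\chi\nabla f\|_{L^{2p}}^2+C'.
\end{align*}
For small $\eps$ these inequalities bound $\|\chi^2\nabla^2f\|_{L^p}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dir}]
Consider the set of $t\in[0,1]$ for which there is a smooth pair
$w_t=(u_t,A_t)=e^{i\xi_t}\cdot\phi$ with
\[\Lambda F_{A_t}+t\,\mu\circ u_t=0,\qquad \xi_t|_{\partial B}=t\xi_0 .\]
It contains $0$. The linearization of this equation along
$\eta\mapsto e^{i\eta}\cdot w_t$ is $d_{A_t}^*d_{A_t}+tL_{u_t}^*L_{u_t}$, which is
invertible under Dirichlet conditions. By the implicit function theorem in
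$W^{2,p}$, $p>2n$, and elliptic regularity, the set is open.

We show that it is closed. By Lemma~\ref{le:key}(ii) and (\ref{eq:mono}) we have
$\Delta|\xi_t|\ge-|\mu\circ\phi|$. Hence $\xi_t$, and therefore $\mu\circ u_t$, is
bounded uniformly in $t$. Let $\sigma$ be the distance in $G\backslash\GC$ between
$h_t:=e^{2i\xi_t}$ and $h_{t'}$. In the same way we obtain
$\Delta\sigma\ge-|t-t'|\,|\mu\circ u_t|$. On the boundary
$\sigma=|t-t'|\,|\xi_0|$. So by the maximum principle $t\mapsto h_t$ is Lipschitz
continuous with respect to the supremum norm. If $t_j\to t$, then by (\ref{eq:h})
and Lemma~\ref{le:reg} the maps $h_{t_j}$ are bounded in $W^{2,p}(B)$. Their limit
solves the problem for $t$, and it is smooth by elliptic regularity. Thus the set
is closed, and it contains $t=1$.
\end{proof}

\end{document}
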